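\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Absorbing Random Walks and the Switch Chain:\\
Total Positivity and Improved Mixing on Monotone Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a non-negative $n\times n$ matrix, and let $\mu$ be the distribution on
permutations with $\mu(\pi)\propto\prod_i w(i,\pi_i)$. The switch chain is the Metropolis
chain for $\mu$ that proposes a random transposition. When $w$ is a 0/1 matrix, it is a
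walk on the perfect matchings of a bipartite graph.

We show that if all $2\times2$ minors of $w$ are non-negative, then the switch chain has
relaxation time at most $n^4/4$, whatever the entries of $w$ are. A change of the proposal
distribution lowers this to $\frac12 n^3\ln n$. This gives rapid mixing for every convex
matching cost on the line, at every temperature. For monotone graphs we prove that the
switch chain mixes in $O(n^{9/2}\log^{3/2}n)$ steps, improving the $O(n^7\log n)$ bound of
Dyer, Jerrum and M\"uller. We do not reach the order $n^2\log n$ conjectured by Diaconis,
Graham and Holmes. Our proof adapts an idea of Leake and Oveis Gharan, who control the
pairwise interactions of a spin system by an absorbing random walk.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $n\ge2$ and let $w\in\R_{\ge0}^{n\times n}$ have positive permanent. We write a
permutation $\pi$ as a map from rows to columns, and we set
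\[
  \mu(\pi)\propto\prod_{i=1}^n w(i,\pi_i),\qquad \Omega=\{\pi:\mu(\pi)>0\}.
\]
For rows $i<j$, let $\pi^{ij}$ be obtained from $\pi$ by exchanging $\pi_i$ and $\pi_j$.
One step of the {\bf switch chain} does nothing with probability $1/2$. Otherwise it picks
a pair $i<j$ uniformly at random and moves to $\pi^{ij}$ with probability
$\min\{1,\mu(\pi^{ij})/\mu(\pi)\}$. The {\bf harmonic switch chain} is the same, except
that the pair is picked with probability proportional to $1/(j-i)$.

The {\bf relaxation time} $\trel$ of a chain is its inverse spectral gap. The {\bf mixing
time} is the number of steps needed to come within total variation distance $1/4$ of $\mu$.

We say $w$ is {\bf TP2} (totally positive of order two) if
\[
  w(i,c)\,w(j,d)\ \ge\ w(i,d)\,w(j,c)\qquad\text{for all } i<j \text{ and } c<d .
\]

\paragraph{Monotone Graphs.}
A bipartite graph on $n$ rows and $n$ columns is {\bf monotone} if the neighborhood of
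row $i$ is an interval $[a_i,b_i]$ of columns, with $a_1\le\dots\le a_n$ and
$b_1\le\dots\le b_n$. These graphs are also known as bipartite permutation graphs. Their
0/1 matrices are TP2: if $(i,d)$ and $(j,c)$ are edges with $i<j$ and $c<d$, then
$a_i\le a_j\le c<d\le b_i\le b_j$, so $(i,c)$ and $(j,d)$ are edges too. In this case $\mu$
is uniform on perfect matchings. We always assume that there is at least one.

\subsection{The Diaconis--Graham--Holmes Conjecture}
Permutations with interval restrictions arise in tests of independence for truncated data
\cite{EP99}. Diaconis, Graham and Holmes proposed the switch chain to sample them, and
made the following conjecture.

\begin{conjecture}[\cite{DGH01}]\label{conj:DGH}
On every monotone graph, the switch chain mixes in $O(n^2\log n)$ steps.
\end{conjecture}

Special cases, such as graphs with nested neighborhoods, were analyzed in
\cite{Han96,Mat08,Blu12}. The first polynomial bound for all monotone graphs came fifteen
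years after the conjecture, from a canonical path argument.

\begin{theorem}[\cite{DJM17}]\label{thm:DJM}
On every monotone graph, the switch chain mixes in $O(n^7\log n)$ steps.
\end{theorem}

To our knowledge this bound has not been improved. The same paper shows that the chain can
be exponentially slow on the slightly larger class of biconvex graphs. The algorithm of
Jerrum, Sinclair and Vigoda \cite{JSV04} samples from $\mu$ for every $w$, but it runs a
different chain, on near-perfect matchings, with weights that have to be learned.

\subsection{Main Results}
Our first result improves Theorem~\ref{thm:DJM}.

\begin{theorem}[Main]\label{thm:main}
Let $G$ be a monotone graph whose connected components have diameter at most $D$. Then the
switch chain on $G$ satisfies
\[
  \trel=O\Big(n^3\cdot\min\big\{D,\sqrt{n\log n}\big\}\Big).
\]
In particular, from any start it mixes in $O(n^{9/2}\log^{3/2}n)$ steps, and in
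$O(n^4\log n)$ steps if $D=O(1)$.
\end{theorem}

This falls short of Conjecture~\ref{conj:DGH}, which we leave open. What we do answer in
full is whether the switch chain is rapidly mixing for arbitrary TP2 weights. We are not
aware of an earlier polynomial bound in this generality. The weighted case is also needed
in our proof of Theorem~\ref{thm:main}.

To state the result we need some notation. A pair $i<j$ is an {\bf ascent} of
$\pi\in\Omega$ if $\pi_i<\pi_j$. Define
\[
  q_{ij}(\pi)=\begin{cases}\mu(\pi^{ij})/\mu(\pi), & \text{if $i<j$ is an ascent of $\pi$,}\\
  0,&\text{otherwise.}\end{cases}
\]
If $w$ is TP2, then $q_{ij}\le1$. For a function $f$ on permutations, let
\[
  \nabla_{ij}f(\pi)=f(\pi^{ij})-f(\pi),\qquad
  \cE_{ij}(f)=\E\big[q_{ij}(\nabla_{ij}f)^2\big],\qquad \cE(f)=\sum_{i<j}\cE_{ij}(f).
\]
Expectations, variances and inner products of functions are taken with respect to $\mu$.

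\begin{theorem}[TP2 weights]\label{thm:weighted}
If $w$ is TP2, then every $f$ satisfies
\begin{equation}\label{eq:poincare}
  \Var(f)\le\frac{n^2}{4}\sum_{i<j}\frac{\cE_{ij}(f)}{j-i}.
\end{equation}
The switch chain has $\trel\le n^4/4$, and the harmonic switch chain has
$\trel\le\frac12n^3\ln n$. Started at the identity, they mix in $O(n^5\log n)$ and
$O(n^4\log^2n)$ steps, respectively.

If moreover $q_{ij}(\pi)\le1-\eps$ for all $i<j$ and $\pi\in\Omega$, then the switch chain
has $\trel\le n^2/\eps$.
\end{theorem}

Both theorems come from one inequality, which involves an absorbing random walk. Let
\[
  L_{ij}f(\pi)=-\min\{1,\mu(\pi^{ij})/\mu(\pi)\}\cdot\nabla_{ij}f(\pi),
  \qquad L=\sum_{i<j}L_{ij}.
\]
Given $f$ and $\pi\in\Omega$, we define a {\bf flow} on the rows by sending
\[
  x_{ij}=q_{ij}\,|\nabla_{ij}f|
\]
units from $i$ to $j$, for each $i<j$. The {\bf flux} between rows $r$ and $r+1$ is
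$\Phi_r=\sum_{i\le r<j}x_{ij}$, so that $\Phi_0=\Phi_n=0$. Let $W$ be the simple random walk
on the path $\{0,1,\dots,n\}$, absorbed at the boundary vertices $0$ and $n$. We regard $W$
as a matrix indexed by $\{1,\dots,n-1\}$.

\begin{theorem}[Main technical]\label{thm:technical}
If $w$ is TP2, then every $f$ satisfies
\[
  \|Lf\|^2\ \ge\ \E\Big[\,2\,\Phi^\top(I-W)\Phi+\sum_{i<j}k_{ij}\Big],
  \qquad\text{where } k_{ij}=q_{ij}(1-q_{ij})(\nabla_{ij}f)^2 .
\]
\end{theorem}

As an example, take the monotone graph defined by $|\pi_i-i|\le1$. Only adjacent rows can
be exchanged, and $\Omega$ is the set of independent sets of a path with $n-1$ sites. Here
$\Phi_r=x_{r,r+1}$ and $k_{ij}=0$. Adjacent sites have pairwise spectral influence $1/2$ in
the sense of \cite{LO25}, and $W$ is the walk that \cite{LO25} attaches to such a system.
Theorem~\ref{thm:technical} says that this one walk controls \emph{every} TP2 matrix.

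We make two remarks.
\begin{enumerate}
\item The constant in Theorem~\ref{thm:technical} is best possible. For $n=3$, equality
  holds in the example above with $f=\mathbf 1[\pi_1=2]-\mathbf 1[\pi_3=2]$. It also holds
  for the all-ones matrix with $f=\mathbf 1[\pi_3=3]$.
\item In the example, $f=\mathbf 1[\pi_1=1]$ has $\cE(f)\le2\Var(f)$. So the relaxation
  time of the switch chain on a monotone graph can be of order at least $n^2$.
\end{enumerate}

\subsection{Applications}
\paragraph{Convex Matching Costs.}
Let $s_1\le\dots\le s_n$ and $t_1\le\dots\le t_n$ be real numbers, let $\varphi$ be convex,
and consider
\begin{equation}\label{eq:convex}
  \mu(\pi)\propto\exp\Big(-\sum_{i}\varphi(s_i-t_{\pi_i})\Big).
\end{equation}
This is the posterior law of an unknown pairing of two lists of numbers that differ by
independent log-concave noise. For $s_i=t_i=i$ and $\varphi(y)=\theta|y|$ or $\theta y^2$,
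it is the Mallows model with Spearman's footrule or Spearman's rho. See \cite{Zho21} for a
study of hit-and-run samplers for these two models.

\begin{corollary}
For every distribution of the form \eqref{eq:convex}, the switch chain has
$\trel\le n^4/4$, and the harmonic switch chain started at the identity mixes in
$O(n^4\log^2n)$ steps. For Spearman's rho with $\theta>0$, the switch chain also has
$\trel\le n^2/(1-e^{-2\theta})$.
\end{corollary}
\begin{proof}
Let $i<j$ and $c<d$. The numbers $s_i-t_c$ and $s_j-t_d$ lie between $s_i-t_d$ and
$s_j-t_c$, and the two pairs have the same sum. By convexity,
$w(i,c)=e^{-\varphi(s_i-t_c)}$ is TP2. For Spearman's rho, an ascent has
$q_{ij}=e^{-2\theta(j-i)(\pi_j-\pi_i)}\le e^{-2\theta}$. Now apply
Theorem~\ref{thm:weighted}.
\end{proof}

\paragraph{Truncated Data.}
Suppose the data are observed through windows whose left and right endpoints are ordered in
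the same way. Then the null distribution of the permutation test of \cite{EP99,DGH01} is
uniform on the perfect matchings of a monotone graph. By Theorem~\ref{thm:weighted} it can
be sampled in $O(n^4\log^2n)$ steps of the harmonic switch chain.

\subsection{Technical Overview}
Leake and Oveis Gharan \cite{LO25}, extending their work with Lindberg \cite{LLO25}, prove
the following local-to-global principle. Suppose that the interaction of any two sites $u,v$
of a spin system is at most $\sqrt{W(u,v)W(v,u)}$, for a random walk $W$ that is eventually
absorbed at a boundary. Then global correlations are bounded by the hitting probabilities of
$W$. The walk may be absorbed at every site with probability $\eps$. It may also be absorbed
only at the two ends of a path, and then the principle still applies although there is no
local slack. We use both kinds of absorption.

\paragraph{Main contribution.}
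The switch chain is not a single-site dynamics, and one transposition can interact strongly
with $\Theta(n)$ others. So there is no useful walk on the set of moves with fixed
transition probabilities. Our contribution is to find the right sites. They are the $n-1$
gaps between consecutive rows, and the quantity attached to a gap is the flux through it.
Two ascents that follow each other may obstruct one another. Two ascents with the same
first row, or the same second row, help one another. Total positivity balances these two
effects, and what remains is the quadratic form of $I-W$.

The proofs have three steps.
\begin{enumerate}
\item We expand $\|Lf\|^2$ over pairs of transpositions and group the terms by triples of
  rows. The resulting inequality on $S_3$ is affine in each of four parameters, so it can be
  checked at the corners of a cube (Section~\ref{sec:local}).
\item The expected absorption time of $W$ turns Theorem~\ref{thm:technical} into
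  \eqref{eq:poincare}. A transposition is credited once for each gap that it crosses, which
  explains the factor $1/(j-i)$ (Sections~\ref{sec:walks} and~\ref{sec:weighted}).
\item For a monotone graph, we cut the graph into layers by distance. There are few large
  layers. At each small layer we create absorption by tilting the weights, and the tilt
  changes $\mu$ by only a constant factor (Section~\ref{sec:monotone}).
\end{enumerate}

\paragraph{Related techniques.}
We do not use the $\mathcal C$-Lorentzian polynomials of \cite{LO25}. In their place we use
the Bochner method of Boudou, Caputo, Dai Pra and Posta \cite{BCDP06}. Chen and Liu
\cite{CL26} recently used that method to reprove and sharpen the pairwise spectral influence
theorem of \cite{LO25}. G\"obel et al.\ \cite{GJM26} applied it to the hard-core model, and
Kassabov \cite{Kas11} gave a closely related criterion for angles between subspaces.
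Grouping terms by triples is due to Caputo \cite{Cap08}, and it was used in \cite{FQW26} for
0/1 matrices with fixed margins. The weights $r(n-r)$ appear in \cite{BD99}, the layers in
\cite{BL03}, and the perturbation argument in \cite{HS87}.

\section{Preliminaries}
From now on $w$ is TP2. Values of $f$ outside $\Omega$ are always multiplied by zero, so we
may choose them arbitrarily.

\subsection{Totally Positive Weights}
\begin{lemma}\label{lem:sort}
If $i<j$ and $\pi_i>\pi_j$, then $\mu(\pi^{ij})\ge\mu(\pi)$. Hence both chains are
irreducible on $\Omega$, and the identity has probability at least $1/n!$.
\end{lemma}
\begin{proof}
The first claim is the TP2 inequality. Repeating such exchanges sorts any $\pi\in\Omega$ to
the identity without decreasing its weight.
\end{proof}

\begin{lemma}\label{lem:ops}
Each $L_{ij}$ is self-adjoint and positive semidefinite, and
\[
  \langle f,L_{ij}f\rangle=\cE_{ij}(f),\qquad
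  \|L_{ij}f\|^2=\cE_{ij}(f)+\E[x_{ij}^2]=\E[2x_{ij}^2+k_{ij}].
\]
If $\{i,j\}$ and $\{i',j'\}$ are disjoint, then $\langle L_{ij}f,L_{i'j'}f\rangle\ge0$.
\end{lemma}
\begin{proof}
Pair each $\pi\in\Omega$ that has the ascent $i<j$ with $\pi^{ij}$, and write
$q=q_{ij}(\pi)$. On this pair $L_{ij}$ is the Laplacian of a reversible two-state chain with
rates $q$ and $1$. The pair contributes $\mu(\pi)\,q\,(\nabla_{ij}f)^2$ to
$\langle f,L_{ij}f\rangle$ and $\mu(\pi)(q^2+q)(\nabla_{ij}f)^2$ to $\|L_{ij}f\|^2$. This
gives the identities.

The rate of $L_{ij}$ depends only on $\pi_i$ and $\pi_j$. So the operators of disjoint pairs
commute, and their product is positive semidefinite.
\end{proof}

\subsection{Spectral Gaps}
\begin{lemma}\label{lem:duality}
Let $m_{ij}>0$. If $\|Lg\|^2\ge\sum_{i<j}m_{ij}\,\cE_{ij}(g)$ for all $g$, then
$\Var(f)\le\sum_{i<j}\cE_{ij}(f)/m_{ij}$ for all $f$.
\end{lemma}
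\begin{proof}
By irreducibility there is a $g$ with $Lg=f-\E f$. By Cauchy--Schwarz,
\[
  \Var(f)=\sum_{i<j}\langle f,L_{ij}g\rangle
  \le\Big(\sum_{i<j}\frac{\cE_{ij}(f)}{m_{ij}}\Big)^{1/2}
     \Big(\sum_{i<j}m_{ij}\,\cE_{ij}(g)\Big)^{1/2}.
\]
The last factor is at most $\|Lg\|=\Var(f)^{1/2}$.
\end{proof}

The switch chain has transition matrix $I-L/(n(n-1))$. So
\begin{equation}\label{eq:gap}
  \Var(f)\le C\,\cE(f)\ \text{ for all }f\qquad\Longrightarrow\qquad\trel\le Cn^2 .
\end{equation}
We also use the following standard bound \cite[Chapter 12]{LP17}. A lazy, irreducible,
reversible chain started at $\pi$ is within total variation distance $\eta$ of $\mu$ after
$\lceil\trel\ln(1/(\eta\,\mu(\pi)))\rceil$ steps. If $\mu(\pi)\ge1/n!$, the mixing time from
$\pi$ is therefore $O(\trel\cdot n\log n)$.

\section{Flows and Absorbing Random Walks}\label{sec:walks}
In this section $(x_{ij})_{i<j}$ is any non-negative flow on the rows, and $\Phi$ is its
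flux. The {\bf divergence} at row $j$ is
\[
  \dv_j=\sum_{k>j}x_{jk}-\sum_{i<j}x_{ij}=\Phi_j-\Phi_{j-1}.
\]

\begin{lemma}\label{lem:div}
We have
\[
  2\,\Phi^\top(I-W)\Phi=\sum_j\dv_j^2
  =2\sum_{i<j}x_{ij}^2+2\sum_{i<j<k}\big(x_{ij}x_{ik}+x_{ik}x_{jk}-x_{ij}x_{jk}\big).
\]
Moreover, for every set $S$ of rows,
$\big(\sum_{j\in S}\dv_j\big)^2\le\frac n4\sum_j\dv_j^2$.
\end{lemma}
\begin{proof}
The two identities follow by expanding the squares, using the two expressions for $\dv_j$.
Since $\sum_j\dv_j=0$, we have $|\sum_{j\in S}\dv_j|\le\frac12\sum_j|\dv_j|$. The last claim
now follows from Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:hardy}
We have $\displaystyle 2\,\Phi^\top(I-W)\Phi\ge\frac8{n^2}\sum_{i<j}(j-i)\,x_{ij}^2$.
\end{lemma}
\begin{proof}
Let $T_r=r(n-r)$, the expected absorption time of $W$ from $r$. Then $(I-W)T=\mathbf 1$ and
$T_r\le n^2/4$. For $1\le r\le n-2$ we have
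$2\Phi_r\Phi_{r+1}\le\frac{T_{r+1}}{T_r}\Phi_r^2+\frac{T_r}{T_{r+1}}\Phi_{r+1}^2$. Summing
over $r$ gives
\[
  \Phi^\top(I-W)\Phi\ge\sum_{r=1}^{n-1}\frac{((I-W)T)_r}{T_r}\,\Phi_r^2
  \ge\frac4{n^2}\sum_{r=1}^{n-1}\Phi_r^2 .
\]
Since the flow is non-negative, $\Phi_r^2\ge\sum_{i\le r<j}x_{ij}^2$. The pair $i<j$ is
counted for exactly $j-i$ values of $r$.
\end{proof}

\section{Local to Global Argument via Triples of Rows}\label{sec:local}
In this section we prove Theorem~\ref{thm:technical}. A {\bf class} $C$ consists of three
rows $i<j<k$ and a set of six permutations that agree outside these rows, at least one of
which lies in $\Omega$. Given $f$, define
\begin{align*}
  X_C&=\sum_{\pi\in C\cap\Omega}\mu(\pi)\,
       \big(L_{ij}f\cdot L_{ik}f+L_{ik}f\cdot L_{jk}f+L_{ij}f\cdot L_{jk}f\big)(\pi),\\
  Y_C&=\sum_{\pi\in C\cap\Omega}\mu(\pi)\,x_{ij}x_{jk},\qquad\qquad
  Z_C=\sum_{\pi\in C\cap\Omega}\mu(\pi)\,\big(x_{ij}x_{ik}+x_{ik}x_{jk}\big).
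\end{align*}
Two distinct pairs of rows are either disjoint or lie in a unique triple. So by
Lemma~\ref{lem:ops},
\begin{equation}\label{eq:expand}
  \|Lf\|^2\ \ge\ \sum_{i<j}\|L_{ij}f\|^2+2\sum_CX_C .
\end{equation}

\subsection{Parameters of a Class}
Fix a class. Relabel its three rows, and the three columns that they use, as $1,2,3$ in
increasing order. We write its members in one-line notation, and we write $w_{ic}$ for the
entries of the $3\times3$ submatrix. By Lemma~\ref{lem:sort} the member $123$ lies in
$\Omega$, so $w_{11}w_{22}w_{33}>0$. Define
\[
  \alpha=\frac{w_{12}w_{21}}{w_{11}w_{22}},\qquad
  \beta=\frac{w_{23}w_{32}}{w_{22}w_{33}},\qquad
  \gamma=\frac{w_{13}w_{22}}{w_{12}w_{23}},\qquad
  \delta=\frac{w_{31}w_{22}}{w_{21}w_{32}} .
\]
If the denominator of $\gamma$ or $\delta$ vanishes, then so does its numerator by TP2, and
we define the ratio to be $0$. All four parameters lie in $[0,1]$. We subtract a constant
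from $f$ so that $f(123)=0$, and we name its other values as in the following table.
\[
\begin{array}{c|cccccc}
  \pi & 123 & 213 & 132 & 312 & 231 & 321\\ \hline
  \mu(\pi)/\mu(123) & 1 & \alpha & \beta & \alpha\beta\gamma & \alpha\beta\delta
     & \alpha\beta\gamma\delta\\
  f(\pi) & 0 & u & v & g & h & z
\end{array}
\]
Transpositions join each of $123,312,231$ to each of $213,132,321$. They form the graph
$K_{3,3}$.

\subsection{The Three-Row Inequality}
\begin{lemma}\label{lem:three}
Every class satisfies the following.
\begin{enumerate}
\item $X_C\ge Z_C-Y_C$.
\item If $\alpha,\beta,\gamma,\delta\in\{0,1\}$ and
  $(\alpha,\beta,\gamma,\delta)\ne(1,1,0,0)$, then $2X_C\ge Z_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide all weights by $\mu(123)$. The six members contribute the following terms to $X_C$.
\begin{align*}
  123:&\quad \alpha\beta\,uv+\alpha\beta\gamma\delta\,z(\alpha u+\beta v),\\
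  213:&\quad \alpha\beta\,\big[-\gamma u(g-u)-\delta u(h-u)+\beta\gamma\delta(g-u)(h-u)\big],\\
  132:&\quad \alpha\beta\,\big[-\gamma v(g-v)-\delta v(h-v)+\alpha\gamma\delta(g-v)(h-v)\big],\\
  312:&\quad \alpha\beta\gamma\,\big[(g-u)(g-v)+\delta(z-g)(u+v-2g)\big],\\
  231:&\quad \alpha\beta\delta\,\big[(h-u)(h-v)+\gamma(z-h)(u+v-2h)\big],\\
  321:&\quad \alpha\beta\gamma\delta\,\big[z(2z-g-h)+(z-g)(z-h)\big].
\end{align*}
We add them, using the identity $(g-u)(g-v)-u(g-u)-v(g-v)=(g-u-v)^2-uv$ and its analogue
for $h$. This gives
\begin{equation}\label{eq:X}
  X_C=\alpha\beta\Big[(1-\gamma-\delta)uv+\gamma(g-u-v)^2+\delta(h-u-v)^2
      +\gamma\delta\,(\alpha U+\beta V+R)\Big].
\end{equation}
Here $U=uz+(g-v)(h-v)$ and $V=vz+(g-u)(h-u)$, and $R$ depends only on $u,v,g,h,z$.

Only $123$, $213$ and $132$ have more than one ascent. Setting
$U^+=|uz|+|(g-v)(h-v)|$ and $V^+=|vz|+|(g-u)(h-u)|$, we get
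\begin{equation}\label{eq:YZ}
  Y_C=\alpha\beta\,|uv|,\qquad Z_C=\alpha\beta\gamma\delta\,(\alpha U^++\beta V^+).
\end{equation}

{\bf The uniform case.} Suppose that $\alpha=\beta=\gamma=\delta=1$. Then
$L_{12}+L_{13}+L_{23}$ acts on $C$ as the Laplacian $\Lambda$ of $K_{3,3}$, whose eigenvalues
are $0$, $3$ and $6$. Each of the three summands has square equal to twice itself. Therefore
\[
  2X_C=f^\top(\Lambda^2-2\Lambda)f\ \ge\ f^\top\Lambda f
  =\sum_{\pi\in C}\big(x_{12}^2+x_{13}^2+x_{23}^2\big).
\]
The last equality holds because each edge of $K_{3,3}$ is an ascent at exactly one of its
endpoints. The right side is at least $Z_C$. It is also at least $2(Z_C-Y_C)$, since
\[
  x_{12}^2+x_{13}^2+x_{23}^2-2\big(x_{12}x_{13}+x_{13}x_{23}-x_{12}x_{23}\big)
  =(x_{12}+x_{23}-x_{13})^2 .
\]
So both claims hold in the uniform case.

{\bf Claim 1.} By \eqref{eq:X} and \eqref{eq:YZ}, $X_C+Y_C-Z_C=\alpha\beta F$, where
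\begin{align*}
  F={}&|uv|+(1-\gamma-\delta)uv+\gamma(g-u-v)^2+\delta(h-u-v)^2\\
      &+\gamma\delta\,\big[R-\alpha(U^+-U)-\beta(V^+-V)\big].
\end{align*}
We fix $u,v,g,h,z$ and show that $F\ge0$ for all $\alpha,\beta,\gamma,\delta\in[0,1]$. Since
$U^+\ge U$ and $V^+\ge V$, we may take $\alpha=\beta=1$. Since $F$ is affine in each of
$\gamma$ and $\delta$, it is enough to check four corners.
\begin{itemize}
\item At $(\gamma,\delta)=(0,0)$ we have $F=|uv|+uv\ge0$.
\item At $(1,0)$ we have $F=|uv|+(g-u-v)^2\ge0$, and $(0,1)$ is symmetric.
\item The corner $(1,1)$ is the uniform case.
\end{itemize}

{\bf Claim 2.} Outside the uniform case we have $Z_C=0$. If $\alpha\beta=0$, then $X_C=0$.
Otherwise $\alpha=\beta=1$ and exactly one of $\gamma,\delta$ equals $1$, so \eqref{eq:X} is
a square.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:technical}}
We substitute Lemma~\ref{lem:ops} and the first claim of Lemma~\ref{lem:three} into
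\eqref{eq:expand}. This gives
\[
  \|Lf\|^2\ \ge\ \E\Big[\sum_{i<j}\big(2x_{ij}^2+k_{ij}\big)
  +2\sum_{i<j<k}\big(x_{ij}x_{ik}+x_{ik}x_{jk}-x_{ij}x_{jk}\big)\Big].
\]
By Lemma~\ref{lem:div}, the right side equals
$\E\big[2\,\Phi^\top(I-W)\Phi+\sum_{i<j}k_{ij}\big]$. \qed

\section{From Flows to Mixing Times}
\subsection{General TP2 Weights}\label{sec:weighted}
\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $m_{ij}=4(j-i)/n^2$, and note that $m_{ij}\le1$. By Theorem~\ref{thm:technical} and
Lemma~\ref{lem:hardy}, every $f$ satisfies
\[
  \|Lf\|^2\ge\sum_{i<j}\E\big[m_{ij}x_{ij}^2+k_{ij}\big]
  =\sum_{i<j}\E\Big[\big(m_{ij}q_{ij}+1-q_{ij}\big)\,q_{ij}(\nabla_{ij}f)^2\Big].
\]
We have $m_{ij}q_{ij}+1-q_{ij}\ge m_{ij}$, so Lemma~\ref{lem:duality} gives
\eqref{eq:poincare}. By \eqref{eq:gap}, the switch chain has $\trel\le n^4/4$. If all
$q_{ij}\le1-\eps$, then the same coefficient is at least $\eps$, and we get
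$\trel\le n^2/\eps$.

The harmonic switch chain has Dirichlet form $\frac1{2N}\sum_{i<j}\cE_{ij}(f)/(j-i)$, where
$N=\sum_{i<j}1/(j-i)\le n\ln n$. So \eqref{eq:poincare} gives $\trel\le\frac12n^3\ln n$. The
mixing bounds follow because the identity has probability at least $1/n!$.
\end{proof}

\subsection{Layers of a Monotone Graph}\label{sec:layers}
Let $G$ be a connected monotone graph of diameter at most $D$. By Lemma~\ref{lem:sort}, we
have $a_i\le i\le b_i$ for all $i$. Let $\dist$ denote the distance in $G$ from column $1$,
and let the {\bf layer} $V_\ell$ be the set of vertices at distance $\ell$. Even layers
consist of columns and odd layers of rows. An edge between $V_\ell$ and $V_{\ell+1}$ has
{\bf level} $\ell$.

\begin{lemma}\label{lem:layers}
The layers have the following properties.
\begin{enumerate}
\item Each $V_\ell$ is an interval, and it precedes $V_{\ell+2}$.
\item Let $i<j$ and $c<d$ span a $4$-cycle of $G$. Then one of two cases holds.
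  \begin{itemize}
  \item The cycle is {\bf flat}: the rows $i,j$ lie in one layer and the columns $c,d$ lie
    in one layer.
  \item The cycle {\bf crosses} a layer $V_\ell$: the edge $(i,c)$ has level $\ell-1$ and the
    edge $(j,d)$ has level $\ell$. Their endpoints $y$ and $y'$ in $V_\ell$ satisfy $y<y'$.
    We call $y'-y$ the {\bf length} of the cycle.
  \end{itemize}
\item Let $i<k$ and $c<d$. If $(i,c)$ and $(k,d)$ are edges of the same level, then $(i,d)$
  or $(k,c)$ is an edge.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The neighborhood of the columns $[1,c]$ is $\{i:a_i\le c\}$, which is an initial segment
of the rows. The neighborhood of the rows $[1,r]$ is $[1,b_r]$, because $a_i\le i\le b_i$
for all $i$. By induction, the vertices within any given distance form an initial segment on
each side.

(2) By (1), the differences $\dist(j)-\dist(i)$ and $\dist(d)-\dist(c)$ lie in $\{0,2\}$.
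Their sum equals $(\dist(j)-\dist(c))+(\dist(d)-\dist(i))$, which is at most $2$. If the sum
is $0$, the cycle is flat. Otherwise the two vertices on one side share a layer $V_\ell$, and
the other two lie in $V_{\ell-1}$ and $V_{\ell+1}$, in this order.

(3) Let the level be $\ell$. We have $\ell\ge1$, since $V_0$ is a single column. Suppose that
$i,k\in V_\ell$. Then $k$ has a neighbor in $V_{\ell-1}$, which precedes $c$ by (1). So
$a_k<c<d\le b_k$, and $(k,c)$ is an edge. Suppose instead that $c,d\in V_\ell$. Then $d$ has
a neighbor $i_0\in V_{\ell-1}$, and $i_0<i$ by (1). So $a_i\le c<d\le b_{i_0}\le b_i$, and
$(i,d)$ is an edge.
\end{proof}

We now add absorption at the small layers. Fix an integer $s\ge1$ and let $\eps=1/(2ns)$.
Call a layer {\bf thin} if it has at most $s$ vertices, and {\bf thick} otherwise. The number
$K$ of thick layers satisfies
\begin{equation}\label{eq:K}
  K\le\min\{D,\ 2n/s\}.
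\end{equation}
We define a matrix $w'$ that is supported on the edges of $G$. Consider an edge of level
$\ell-1$ whose endpoint in $V_\ell$ is the $p$-th vertex of that layer. It gets weight
$e^{-\eps p}$ if $V_\ell$ is thin, and weight $1$ otherwise. Let $\mu'$ be the distribution
defined by $w'$.

\begin{lemma}\label{lem:tilt}
For a $4$-cycle on $i<j$ and $c<d$, the ratio $\frac{w'(i,d)\,w'(j,c)}{w'(i,c)\,w'(j,d)}$
equals $e^{-\eps\Delta}$ if the cycle crosses a thin layer and has length $\Delta$. Otherwise
the ratio equals $1$. Hence $w'$ is TP2. Moreover, $e^{-1}\mu\le\mu'\le e\,\mu$.
\end{lemma}
\begin{proof}
The weight of an edge depends only on its endpoint in the higher of its two layers. For a
flat cycle these endpoints are the same in the numerator and in the denominator. For a cycle
that crosses $V_\ell$, the only change is that the edge of level $\ell-1$ ends at $y'$
instead of $y$. This gives the ratios. If $(i,d)$ or $(j,c)$ is not an edge, the TP2
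inequality is trivial.

Finally, $\sum_{V_\ell\text{ thin}}|V_\ell|^2\le2ns=1/\eps$. So every perfect matching has
$w'$-weight in $[e^{-1},1]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:monotone}
If $G$ is disconnected, then $\mu$ is a product over the components and $L$ acts on each of
them separately. The spectral gap of $L$ is then the smallest gap of a component. So we may
assume that $G$ is connected. We write $H_s=1+\frac12+\dots+\frac1s$. In Steps 1 and 2, all
quantities are defined with respect to $w'$ and $\mu'$.

An ascent $i<j$ of $\pi$ with $q_{ij}>0$ spans a $4$-cycle with the columns $\pi_i<\pi_j$.
We call the ascent flat or crossing according to this cycle. For a row $j$, let $A_j$ and
$B_j$ be the total flow into and out of $j$ along flat ascents. Let $A'_j$ and $B'_j$ be the
corresponding totals along crossing ascents.

\paragraph{Step 1: Reduction to crossing ascents.} We show that
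\begin{equation}\label{eq:step1}
  \cE(f)\le\|Lf\|^2+3\,\E\sum_j\big(A_j'^2+B_j'^2\big).
\end{equation}
Call a class flat if its three rows lie in one layer and its three columns lie in one layer.
Two ascents that share a row and carry flow lie in a flat class if and only if both of them
are flat.

By Lemma~\ref{lem:tilt}, the parameters of a flat class lie in $\{0,1\}$. If
$\alpha=\beta=1$, then $\gamma=1$ or $\delta=1$ by Lemma~\ref{lem:layers}(3). So
$2X_C\ge Z_C$ for every flat class, by the second claim of Lemma~\ref{lem:three}. Expanding
$A_j^2$ and $B_j^2$ gives
\[
  \E\sum_{i<j\text{ flat}}x_{ij}^2+\sum_{C\text{ flat}}Z_C
  =\frac12\,\E\sum_j\big(A_j^2+B_j^2\big).
\]
For the other classes we use $X_C\ge-Y_C$, which follows from the first claim of
Lemma~\ref{lem:three}. Every non-zero term of such a $Y_C$ involves a crossing ascent.
Therefore
\begin{align*}
  2\sum_{C\text{ not flat}}Y_C
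  &\le2\,\E\sum_j\big(A_jB'_j+A'_jB_j+A'_jB'_j\big)\\
  &\le\E\sum_j\Big(\tfrac12\big(A_j^2+B_j^2\big)+3\big(A_j'^2+B_j'^2\big)\Big).
\end{align*}
We substitute these bounds and the identity $\|L_{ij}f\|^2=\cE_{ij}(f)+\E[x_{ij}^2]$ into
\eqref{eq:expand}. The terms in $A_j^2+B_j^2$ cancel, and \eqref{eq:step1} follows.

\paragraph{Step 2: Absorbing the crossing flow.}
Fix $\pi\in\Omega$. Define the level of a row $j$ to be the level of the edge $(j,\pi_j)$.
Flat ascents join rows of equal level. Ascents that cross $V_\ell$ go from level $\ell-1$ to
level $\ell$. Hence $\sum_j(A_j'^2+B_j'^2)=\sum_{\ell\ge1}\Sigma_\ell$, where
\[
  \Sigma_\ell=\sum_{i\text{ of level }\ell-1}B_i'^2+\sum_{j\text{ of level }\ell}A_j'^2 .
\]

Suppose that $V_\ell$ is thick. The total flow across $V_\ell$ equals $\sum_{j\in S}\dv_j$,
where $S$ is the set of rows of level less than $\ell$. Each of the two sums in
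$\Sigma_\ell$ is at most the square of this total. By Lemma~\ref{lem:div},
\[
  \Sigma_\ell\le\frac n2\sum_j\dv_j^2 .
\]

Suppose that $V_\ell$ is thin. Consider an ascent that crosses $V_\ell$ and has length
$\Delta_{ij}$. By Lemma~\ref{lem:tilt},
\[
  k_{ij}=(1/q_{ij}-1)\,x_{ij}^2\ \ge\ \eps\,\Delta_{ij}\,x_{ij}^2 .
\]
The crossing ascents that enter a fixed row $j$ have distinct lengths in $[1,s]$, because the
edges of $\pi$ have distinct endpoints in $V_\ell$. So Cauchy--Schwarz gives
$A_j'^2\le H_s\sum_i\Delta_{ij}x_{ij}^2$, where the sum is over these ascents. The same
argument applies to $B'_i$. Thus
\[
  \Sigma_\ell\le\frac{2H_s}{\eps}\sum_{i<j\text{ crossing }V_\ell}k_{ij}.
\]

By Theorem~\ref{thm:technical} and Lemma~\ref{lem:div}, both $\E\sum_j\dv_j^2$ and
$\E\sum_{i<j}k_{ij}$ are at most $\|Lf\|^2$. We sum over $\ell$ and use \eqref{eq:step1}. For
every $f$, this gives
\[
  \cE(f)\le M\,\|Lf\|^2,\qquad\text{where } M=1+\tfrac32\,nK+12\,nsH_s .
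\]
By Lemma~\ref{lem:duality}, $\Var_{\mu'}(f)\le M\,\cE_{\mu'}(f)$.

\paragraph{Step 3: Removing the tilt.}
The variance is the minimum of $\E(f-t)^2$ over $t\in\R$. The form $\cE$ gives the edge
$\{\pi,\pi^{ij}\}$ the weight $\min\{\mu(\pi),\mu(\pi^{ij})\}$. So by Lemma~\ref{lem:tilt},
\[
  \Var_\mu(f)\le e\,\Var_{\mu'}(f)\le eM\,\cE_{\mu'}(f)\le e^2M\,\cE_\mu(f).
\]
By \eqref{eq:gap}, $\trel\le e^2Mn^2$. We now use \eqref{eq:K}. The choice $s=1$ gives
$M=O(nD)$, and the choice $s=\lceil\sqrt{n/\ln n}\,\rceil$ gives $M=O(n\sqrt{n\log n})$.
Every perfect matching has probability at least $1/n!$, so the mixing bounds hold from any
start. \qed

\section{Future Directions}
The main question is still Conjecture~\ref{conj:DGH}. A first step would be to prove that
$\Var(f)\le C\,\cE(f)$ for every TP2 matrix, with an absolute constant $C$. This would give
the optimal relaxation time $O(n^2)$.

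Theorem~\ref{thm:technical} cannot give this by an estimate at each permutation separately.
At the identity of the graph $|\pi_i-i|\le1$, any non-negative vector can occur as the flux,
and the smallest eigenvalue of $I-W$ has order $n^{-2}$. However, the identity is a very
unlikely state, and at a typical state the flow is interrupted after a few rows. This
information is carried by the disjoint pairs of rows, which we discarded in
\eqref{eq:expand}. Our tilt recovers only part of it.

A second question is whether Theorem~\ref{thm:technical} has an analogue for entropy. A
modified log-Sobolev inequality of the same strength would save a factor of about $n$ in all
of our mixing bounds.

\end{document}
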